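\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rqe}[thm]{Remark}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dn}{\partial_{\mathbf n}}

\title{On the determination of lemniscates by one far-field pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{inverse scattering, Schiffer's problem, lemniscate, circular points, analytic continuation, Puiseux branch}

\begin{document}

\begin{abstract}
We consider the scattering of one plane wave, of any fixed frequency and direction, by a planar set bounded by a smooth polynomial lemniscate. Each component may be sound-soft, sound-hard, of constant impedance, or a homogeneous penetrable medium. We prove that the far-field pattern determines the set within this dense class of shapes. The degree, the number of components and their physical nature need not be known. An impenetrable lemniscate is also determined among the impenetrable obstacles bounded by algebraic curves that are totally circular or avoid the circular points. The proofs rest on a formula for the growth of the analytically continued field along Puiseux branches.
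\end{abstract}

\maketitle

\section*{Introduction}

Let $D\subset\mathbb R^2=\C$ be a nonempty finite union of Jordan domains $D_j$ with real-analytic boundaries and pairwise disjoint closures. We set $D^e=\C\setminus\overline D$. Given $k>0$ and a unit vector $d$, the total field $u=e^{ikx\cdot d}+u^s$ solves $\Delta u+k^2u=0$ in $D^e$, and $u^s$ satisfies the Sommerfeld radiation condition. On each $\partial D_j$, with outer normal $\mathbf n$, we impose one of the following conditions:
\begin{itemize}
\item[(S)] $u=0$;
\item[(R)] $\dn u+\lambda_ju=0$, where $\lambda_j$ is a constant and $\im\lambda_j\ge0$;
\item[(T)] $u=v$ and $\dn u=\dn v$, where $\Delta v+k^2q_jv=0$ in $D_j$, with a constant $q_j\ne1$ and $\im q_j\ge0$.
\end{itemize}
We call $D$ with these data a \textbf{scatterer}. It is \textbf{impenetrable} if (T) does not occur. Its far-field pattern $u_\infty$ is defined by $u^s(r\omega)=r^{-1/2}e^{ikr}(u_\infty(\omega)+o(1))$.

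Schiffer's problem asks whether $u_\infty$, for one pair $(k,d)$, determines $D$ (see \cite{CK}). Positive answers are known for small sound-soft obstacles \cite{CS}, for balls \cite{Liu}, for polygons and polyhedra \cite{CY,AR,EY}, for nowhere analytic boundaries \cite{HNS}, and for penetrable convex polygons \cite{HSV,EH}. Recent preprints show that the general answer is negative. It fails for sound-soft obstacles with several components \cite{Non1,Non3}, and for strictly convex homogeneous media with analytic boundary \cite{Non2}.

The remaining question is for which classes of shapes one wave is enough. Analytic boundaries are the difficult case, because the field extends across them and leaves no singularity on $\partial D$ to detect. As far as we know, discs were the only analytic shapes for which uniqueness was established for every $(k,d)$ with no restriction on the size.

We prove uniqueness, \textbf{for every $(k,d)$ and every combination of the conditions} (S), (R), (T), for the \textbf{lemniscates}
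$$D=\{x\in\C:\ |P(x)|<\rho^N\}.$$
Here $P$ is a monic polynomial of any degree $N\ge1$, $\rho>0$, and $P'$ has no zero on $\partial D$. By Hilbert's theorem \cite[Theorem 5.5.8]{Ransford}, these sets approximate every compact set with connected complement. We do not settle Schiffer's problem for two arbitrary algebraic obstacles: in our results at least one of the two scatterers is a lemniscate.

The tools for continuing the field into $\C^2$ are classical. They are Vekua's representation \cite{Vekua} and Lewy's reflection by Volterra equations \cite{Lewy}. The role of the Schwarz function in locating singularities of scattered fields is also well known \cite{Millar,KSS,KKN}. Our contribution is to continue the field of a lemniscate to all its sheets and to control the order and type of its singularities there.

Section \ref{sec1} introduces isotropic coordinates and the type of growth along a Puiseux branch. Section \ref{sec2} shows how reflection transports this type. The main results are stated in Section \ref{sec3}, illustrated in Section \ref{sec4} and compared with earlier work in Section \ref{sec5}. They are proved in Section \ref{sec6}. Appendix \ref{app} contains an estimate needed for penetrable components.

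\section{Isotropic coordinates and types}\label{sec1}

After a rotation and a dilation, we assume that $k=2$ and $d=(1,0)$. A real-analytic function $f$ near $x\in\C$ defines a holomorphic germ $f_x(z,w)$ at $(x,\bar x)$, with $f_x(z,\bar z)=f(z)$. In these coordinates the incident wave is $e^{i(z+w)}$, and the equations are
$$u_{zw}+u=0,\qquad v_{zw}+q_jv=0.$$
By analytic regularity for elliptic boundary and transmission problems \cite{MN,CDN}, $u$ extends real-analytically to a neighbourhood of $\overline{D^e}$, and $v$ to a neighbourhood of $\overline{D_j}$.

We substitute holomorphic functions $z=Z(s)$ and $w=W(\sigma)$. This leads to the equation
\begin{equation}\label{eq}
U_{s\sigma}=-q\,Z'(s)W'(\sigma)\,U .
\end{equation}
We write $\ell_Z(a,s)=\int_{[a,s]}|Z'|\,|ds|$, the integral being taken along the segment.

\begin{defi}
Let $\Pi=\{\re\zeta>-1\}$ and $\Pi_{h,T}=\{0\le\re\zeta\le T,\ |\im\zeta|\le h\}$. For $f$ holomorphic on $\Pi$ and $\nu>0$, we set
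$$\tau_{\nu,h}(f)=\limsup_{T\to\infty}e^{-\nu T}\log^+\max_{\Pi_{h,T}}|f|,\qquad \tau_\nu(f)=\sup_{h>0}\tau_{\nu,h}(f).$$
We call $\tau_\nu(f)$ the \textbf{type} of $f$ at order $\nu$.

A \textbf{Puiseux function} is a holomorphic function $Z$ on $\Pi$, with $Z'$ nowhere zero, that equals $g(e^{-\zeta/l})$ for large $\re\zeta$. Here $l\ge1$ is an integer and $g$ is meromorphic at $0$.
\end{defi}

We have $\tau_\nu(f+g)\le\max(\tau_\nu(f),\tau_\nu(g))$. Cauchy's inequality on arbitrarily small discs gives $\tau_\nu(f')\le\tau_\nu(f)$.

For a Puiseux function $Z$, the modulus $|Z'|$ is comparable to $e^{\beta\re\zeta}$ on each half-strip $\Pi_{h,\infty}$, for a rational $\beta\neq0$. We call $\beta$ the \textbf{exponent} of $Z$. It is negative exactly when $Z$ has a finite limit as $\re\zeta\to\infty$. For $0\le T_0\le\re s$ and $|\im s|\le h$, integration gives
\begin{equation}\label{length}
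\ell_Z(T_0,s)\le C_he^{\beta T_0}\ \text{ if }\beta<0,\qquad
\ell_Z(T_0,s)\le C_he^{\beta\re s}\ \text{ if }\beta>0,
\end{equation}
with $C_h$ independent of $T_0$.

The first assertion of the next lemma is the classical solution of the Goursat problem \cite{Vekua}.

\begin{lem}\label{goursat}
\begin{enumerate}
\item Let $Z,W$ be holomorphic on convex domains $\Omega_1,\Omega_2$, and let $U$ be a germ of solution of \eqref{eq} at $(a,b)\in\Omega_1\times\Omega_2$. If $U(\cdot,b)$ extends to $\Omega_1$ and $U(a,\cdot)$ extends to $\Omega_2$, then $U$ extends to $\Omega_1\times\Omega_2$.
\item Let $U$ solve \eqref{eq} on $\Pi\times\Omega_2$, where $Z$ is a Puiseux function of exponent at most $\nu$. Then $\tau_{\nu,h}(U(\cdot,b))$ does not depend on $b\in\Omega_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Near $(a,b)$ we have
$$U(s,\sigma)=U(s,b)+U(a,\sigma)-U(a,b)-q\int_a^s\!\!\int_b^\sigma UZ'W' .$$
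We solve this equation by iteration. Let $M$ bound $U(\cdot,b)$ on $[a,s]$ and $U(a,\cdot)$ on $[b,\sigma]$. The $j$-th term of the series is holomorphic on $\Omega_1\times\Omega_2$, and its modulus is at most $3M(|q|\ell_Z(a,s)\ell_W(b,\sigma))^j/j!^2$. This proves (1), with the bound
$$|U(s,\sigma)|\le3M\exp\Big(2\sqrt{|q|\,\ell_Z(a,s)\,\ell_W(b,\sigma)}\Big).$$
In case (2), take $a=0$ and fix $b$ and $\sigma$. For $s\in\Pi_{h,T}$, the square root is $O(e^{\nu T/2})$ by \eqref{length}. Hence $\tau_{\nu,h}(U(\cdot,\sigma))\le\tau_{\nu,h}(U(\cdot,b))$, and we may exchange $b$ and $\sigma$.
\end{proof}

For a solution on $\Pi\times\Pi$, with $Z,W$ of exponents at most $\nu$, we may therefore define
$$\tau^z(U)=\tau_\nu(U(\cdot,b)),\qquad\tau^w(U)=\tau_\nu(U(a,\cdot)),$$
independently of $a$ and $b$.

The next lemma moves the frozen variable along a real path. Like the other lemmas, it also holds with the roles of $z$ and $w$ exchanged.

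\begin{lem}\label{real}
Let $W$ be holomorphic on a convex domain $\Omega$. Let $\sigma:[0,1]\to\Omega$ be a path, and put $x(\xi)=\overline{W(\sigma(\xi))}$. Let $f$ be a real-analytic solution of $f_{zw}+qf=0$ near $x([0,1])$. Denote by $f^\xi$ the germ of $f_{x(\xi)}(x(\xi),W(\cdot))$ at $\sigma(\xi)$.
\begin{enumerate}
\item Suppose that $\sigma$ runs through the initial part $[o,o_1]$ of a segment $[o,b]\subset\Omega$. If $f^1$ continues along $[o_1,b]$, which is automatic when $o_1=b$, then $f^0$ continues along $[o,b]$.
\item If one $f^\xi$ extends to $\Omega$, then they all do. In that case, let $\iota:\Pi\to\Omega$ be holomorphic, with $W\circ\iota$ a Puiseux function of exponent at most $\nu$. Then $\tau_\nu(f^\xi\circ\iota)$ does not depend on $\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\xi$ near $\xi_0$, we have $f^\xi=\Phi(x(\xi),\cdot)$ for the single solution $\Phi(z,\sigma)=f_{x(\xi_0)}(z,W(\sigma))$, defined on a product of two small discs. We apply Lemma \ref{goursat} to $\Phi$.

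For (1), take as second factor a thin convex neighbourhood of the relevant part of $[o,b]$. The property ``$f^\xi$ continues along $[\sigma(\xi),b]$'' is then seen to be locally constant in $\xi$. For (2), take $\Omega$ as second factor. Both the extendability and the type are then locally constant in $\xi$.
\end{proof}

\section{Reflection and types}\label{sec2}

Let $s\mapsto(Z(s),W(s))$ parametrize the complexification of $\partial D$ near $(x,\bar x)$, with $Z'W'\ne0$. We put $U(s,\sigma)=u_x(Z(s),W(\sigma))$ and, in case (T), $V(s,\sigma)=v_x(Z(s),W(\sigma))$. The normal derivative is $\pm i(Z'W')^{-1/2}(Z'\partial_z-W'\partial_w)$. Hence
\begin{equation}\label{system}
U_{s\sigma}=-Z'W'U,\qquad V_{s\sigma}=-qZ'W'V,
\end{equation}
and on the diagonal $s=\sigma$ we have one of the conditions
\begin{equation}\label{bc}
\begin{array}{ll}
\text{(S)}&U=0,\\
\text{(R)}&U_s-U_\sigma=\kappa\sqrt{Z'W'}\,U,\\
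\text{(T)}&U-V=(U-V)_s=(U-V)_\sigma=0,
\end{array}
\end{equation}
with constants $\kappa$ and $q\neq1$. In cases (S) and (R), every mention of $V$ is to be omitted. The following is a quantitative form of Lewy's reflection argument \cite{Lewy}.

\begin{lem}\label{reflection}
Let $Z,W$ be holomorphic on a convex domain $\Omega$, with $Z'W'$ nowhere zero. Let $U,V$ be germs at $(o,o)\in\Omega^2$ satisfying \eqref{system} and \eqref{bc}. Suppose that $B=U(o,\cdot)$ and $A=V(\cdot,o)$ extend to $\Omega$. Then $U$ and $V$ extend to $\Omega^2$.

Moreover, let $b\in\Omega$, let $M$ bound $|A|$ and $|B|$ on $[o,b]$, and put $L=\ell_Z(o,b)\ell_W(o,b)$. Then
\begin{equation}\label{est}
|U|,\ |V|\le3Me^{C(L+\sqrt L)}\quad\text{on }[o,b]^2,
\end{equation}
where $C$ depends only on $\kappa$ or $q$.
\end{lem}

\begin{proof}
Put $f=-Z'W'U$ and $g=-qZ'W'V$. Define
$$I_f(s,\sigma)=\int_o^s\!\!\int_o^\sigma f,\qquad J_f(s)=\int_o^s\!\!\int_o^{s'}f(s',\sigma')\,d\sigma'ds'.$$
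We have $U(s,\sigma)=U(s,o)+B(\sigma)-B(o)+I_f(s,\sigma)$, and a similar formula for $V$. We eliminate $U(\cdot,o)$ and $V(o,\cdot)$ by means of \eqref{bc}, integrated along the diagonal in cases (R) and (T). Near $(o,o)$ this gives
\begin{align*}
\text{(S)}\quad U&=B(\sigma)-B(s)+I_f(s,\sigma)-I_f(s,s);\\
\text{(R)}\quad U&=B(\sigma)+B(s)-B(o)+I_f(s,\sigma)+I_f(s,s)-2J_f(s)\\
&\qquad+\kappa\int_o^s\sqrt{Z'W'}\,U(s',s')\,ds';\\
\text{(T)}\quad U&=A(s)+B(\sigma)-B(o)+I_f(s,\sigma)-J_{f-g}(s),\\
V&=A(s)+B(\sigma)-B(o)+I_g(s,\sigma)+I_{f-g}(\sigma,\sigma)-J_{f-g}(\sigma).
\end{align*}

Let $K\subset\Omega$ be a compact convex set containing $o$, and put $K_r=o+r(K-o)$. If $m(r)$ is the maximum of $|U|$ and $|V|$ on $K_r^2$, then the integral terms are bounded on $K_r^2$ by $C_K\int_0^rm$. So iteration converges on $K^2$, and the solution is unique. We obtain a holomorphic solution on $\Omega^2$, which extends the given germs.

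On $[o,b]^2$, the equations involve only points of $[o,b]^2$. Take $K=[o,b]$, and let $L(r)$ be the product of the lengths $\ell_Z$ and $\ell_W$ of $K_r$. On $K_r^2$, each double integral is bounded by a constant times $\int_0^rm\,dL$. Therefore
$$m(r)\le3M+C\int_0^rm\,dL+|\kappa|\int_0^rm\,\sqrt{|Z'W'|}\,|b-o|\,dr'.$$
Gronwall's lemma and the Cauchy--Schwarz inequality give \eqref{est}.
\end{proof}

\begin{prop}\label{transfer}
Let $U,V$ satisfy \eqref{system} and \eqref{bc} on $\Pi^2$. Assume that $Z,W$ are Puiseux functions of exponents at most $\nu$, and that at least one exponent is negative.
\begin{enumerate}
\item In cases {\rm(S)} and {\rm(R)}, we have $\tau^z(U)=\tau^w(U)$.
\item In case {\rm(T)}, we have $\max(\tau^z(U),\tau^w(V))=\max(\tau^w(U),\tau^z(V))$.
\item In case {\rm(T)}, if the exponent of $W$ is positive, then $\tau^w(U)\le\max(\tau^z(U),\tau^z(V))$.
\end{enumerate}
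\end{prop}

\begin{proof}
Let $-\delta<0$ be one of the exponents, and fix $h$. We apply \eqref{est} with $o=T_0$ and $b\in\Pi_{h,T}$, $\re b\ge T_0$. By \eqref{length}, we have $L\le C_he^{-\delta T_0}e^{\nu T}$. Hence $\tau_{\nu,h}(U(\cdot,T_0))$ and $\tau_{\nu,h}(V(T_0,\cdot))$ are at most
$$\max(\tau^w(U),\tau^z(V))+CC_he^{-\delta T_0}.$$
By Lemma \ref{goursat}(2), these two numbers do not depend on $T_0$. Letting $T_0\to\infty$ and then $h\to\infty$, we obtain one inequality in (1) and in (2). The other follows by exchanging the two variables. Assertion (3) is proved in Appendix \ref{app}.
\end{proof}

\section{Growth formula and uniqueness theorems}\label{sec3}

Let $D=\{|P|<\rho^N\}$ be a lemniscate. We put $p=P/\rho^N$ and $\bar p(w)=\overline{p(\bar w)}$. Let $\mathcal V$ be the finite set formed by $0$, the nonzero critical values $c$ of $p$, and the corresponding points $1/\bar c$. It does not meet the unit circle. We define
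$$F=p^{-1}(\mathcal V),\qquad F^*=\{\bar z:z\in F\},\qquad\mathcal X=(\C\setminus F)\times(\C\setminus F^*),$$
and
$$\Lambda(z)=\rho\,\max\big(|p(z)|,|p(z)|^{-1}\big)^{1/N}.$$
Thus $\Lambda(z)=\rho^2|P(z)|^{-1/N}$ in $D$, and $\Lambda(z)\sim|z|$ at infinity. For a Puiseux function $z(\zeta)$, we write
$$\theta_\nu(z)=\lim_{\re\zeta\to\infty}e^{-\nu\re\zeta}\Lambda(z(\zeta)).$$
For the second variable, $\theta^*_\nu(w)$ is the same limit with $\Lambda(\overline{w(\zeta)})$ in place of $\Lambda(z(\zeta))$.

Fix $x_*\in D^e\setminus F$. A \textbf{branch} of $u$ is an analytic continuation of the germ $u_{x_*}$ along a path in $\mathcal X$. Since $D^e\setminus F$ is connected, this notion does not depend on $x_*$.

\begin{thm}\label{growth}
Let $D$ be a lemniscate, with any of the conditions {\rm(S), (R), (T)} on each component. Then $u_{x_*}$ continues along every path in $\mathcal X$.

Let $z(\zeta)$ be a Puiseux function with values in $\C\setminus F$, and let $\nu>0$ be such that $\theta_\nu(z)<\infty$. For every branch of $u$ and every fixed $w\notin F^*$, we have
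\begin{equation}\label{formula}
\tau_\nu\big(u(z(\cdot),w)\big)\le\theta_\nu(z).
\end{equation}
\begin{enumerate}
\item If $D$ is impenetrable, equality holds for every branch.
\item In all cases, if $z(\zeta)$ tends to a zero of $P$, equality holds for at least one branch.
\end{enumerate}
The same statements hold in the variable $w$, with $\theta_\nu^*$.
\end{thm}

\begin{thm}\label{main1}
Let $D$ and $\widetilde D$ be two lemniscates of arbitrary degrees, with any of the conditions {\rm(S), (R), (T)} on each of their components. If they have the same far-field pattern for one incident plane wave, then $D=\widetilde D$.
\end{thm}

For impenetrable scatterers, the second one can be much more general. The circular points are the points at infinity of the lines $z=0$ and $w=0$. We call an irreducible algebraic curve
\begin{itemize}
\item \textbf{totally circular} if, on each of its branches at infinity, one of $z,w$ remains bounded;
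\item \textbf{non-circular} if it contains neither circular point, that is, if $z/w$ has a finite nonzero limit on each of its branches at infinity.
\end{itemize}

\begin{thm}\label{main2}
Let $D$ be an impenetrable lemniscate. Let $\widetilde D$ be an impenetrable scatterer, each of whose boundary components lies on an irreducible algebraic curve that is totally circular or non-circular. If $D$ and $\widetilde D$ have the same far-field pattern for one incident plane wave, then $D=\widetilde D$.
\end{thm}

\begin{rqe}
A generic curve of any degree is non-circular. Every irreducible algebraic curve becomes totally circular under an inversion whose centre is a real point not on the curve.
\end{rqe}

Since $e^{i(z+w)}$ is entire, Theorem \ref{growth}(2) also gives the following.

\begin{coro}
The far-field pattern of a lemniscate, penetrable or not, never vanishes identically.
\end{coro}

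\section{Examples}\label{sec4}

\subsection{The disc}
For $P(x)=x$, we have $\Lambda(z)=\rho^2/|z|$ near $0$. This agrees with separation of variables. In case (S), in polar coordinates $(r,\varphi)$,
$$u^s=-\sum_{l\in\mathbb Z}i^l\,\frac{J_l(2\rho)}{H^{(1)}_l(2\rho)}\,H^{(1)}_l(2r)\,e^{il\varphi}.$$
As $l\to+\infty$, the term of index $-l$ is asymptotic to $-(i\rho^2/z)^l/l!$, which is the general term of $-e^{i\rho^2/z}$.

\subsection{The Cassini ovals}
Let $P(x)=x^2-a^2$, with $a\ne0$ and $\rho\ne|a|$. The set $D$ has two components if $\rho<|a|$, and it is connected and not convex if $|a|<\rho<\sqrt2\,|a|$. Near the foci,
$$\Lambda(z)\sim\frac{\rho^2}{\sqrt{2|a|}}\,|z\mp a|^{-1/2}.$$
By Theorem \ref{growth}, the foci are the only finite points at which some branch has positive type. The order there is $1/2$, and the largest type gives $\rho$. This holds, for instance, when one oval is sound-hard and the other is penetrable.

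\section{On the known uniqueness and non-uniqueness results}\label{sec5}

The argument of Colton and Sleeman \cite{CS} uses an a priori bound on the size of the obstacle, and it is specific to condition (S). The results of \cite{CY,AR,EY,HNS,HSV,EH} use flat pieces, corners or non-analytic points of the boundary. A lemniscate has none of these features, and Theorem \ref{main1} needs no bound on its size. The case $N=1$ recovers uniqueness among discs.

Theorem \ref{main1} covers both physical settings of the counterexamples quoted in the introduction: disconnected sound-soft obstacles \cite{Non1,Non3} and homogeneous media \cite{Non2}. A hypothesis on the shapes is therefore necessary. In each planar counterexample, the two scatterers can be approximated by lemniscates, but they cannot both be lemniscates.

Our method leaves several cases open. It does not compare two algebraic scatterers of which neither is a lemniscate. Theorem \ref{main2} omits the curves that pass through a circular point and also have a branch on which $z$ and $w$ both tend to infinity. The method is two-dimensional, and it gives no stability estimate.

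\section{Proofs of the theorems}\label{sec6}

\subsection{Continuation of the field}
The complexification of $\partial D$ is the curve $p(z)\bar p(w)=1$. Let $t:\mathcal D\to\C\setminus\mathcal V$ be the universal covering, where $\mathcal D$ is a disc or the plane. The equations
$$p(Z)=t,\qquad\bar p(W)=1/t$$
each have $N$ holomorphic solutions on $\mathcal D$. Each $Z$ is a universal covering of $\C\setminus F$, and each $W$ is a universal covering of $\C\setminus F^*$. The property of lemniscates that drives the proof is
\begin{equation}\label{sides}
\begin{array}{l}
|t|\le1\ \Longrightarrow\ Z\in\overline D\ \text{ and }\ \overline W\in\overline{D^e},\\[2pt]
|t|\ge1\ \Longrightarrow\ Z\in\overline{D^e}\ \text{ and }\ \overline W\in\overline D,
\end{array}
\end{equation}
which holds for all choices of $Z$ and $W$ at once.

We call \textbf{contact} a triple $(o,Z,W)$ with $|t(o)|=1$ and $W(o)=\overline{Z(o)}$. When $|t(o)|=1$, every $Z$ belongs to exactly one contact at $o$, and so does every $W$. A contact parametrizes the complexified boundary near the point $x=Z(o)\in\partial D$. It therefore defines germs $U,V$ at $(o,o)$, as in Section \ref{sec2}.

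\begin{lem}\label{global}
For every contact, $U$ and $V$ extend to $\mathcal D\times\mathcal D$.
\end{lem}

\begin{proof}
The function $|t|^2-1$ is real-analytic. So every segment $[o,b]\subset\mathcal D$ splits into finitely many pieces on which $|t|\le1$ and $|t|\ge1$ hold alternately. We prove, for all contacts at once and by induction on the number of pieces, that $U$ and $V$ extend to $\Omega^2$ for some convex neighbourhood $\Omega$ of $[o,b]$.

By symmetry, suppose that $|t|\le1$ on the first piece $[o,o_1]$. By \eqref{sides}, $\overline W$ maps this piece into $\overline{D^e}$, and $Z$ maps it into the closure of one component $D_j$.

We apply Lemma \ref{real}(1) to $u$ along $\overline W$. The initial germ is $U(o,\cdot)$. If $o_1\ne b$, the final germ is $U_1(o_1,\cdot)$, where $U_1$ comes from the contact at $o_1$ that contains $W$. This germ continues along $[o_1,b]$ by induction. Hence $U(o,\cdot)$ continues along $[o,b]$, and this is also true if $o_1=b$.

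In case (T), we apply the same argument to $v$ along $Z$, using the contact at $o_1$ that contains $Z$. It shows that $V(\cdot,o)$ continues along $[o,b]$. Lemma \ref{reflection} completes the induction.

The restrictions of $U$ and $V$ to $s=o$ and to $\sigma=o$ thus continue along all segments from $o$, so they extend to $\mathcal D$. We conclude with Lemma \ref{goursat}(1).
\end{proof}

By the identity theorem, \eqref{system} holds on $\mathcal D^2$ and \eqref{bc} holds on its diagonal.

\subsection{Computation of the types}
An \textbf{end} is a holomorphic map $\iota:\Pi\to\mathcal D$ such that $t\circ\iota$ is a Puiseux function. All the $Z\circ\iota$ and $W\circ\iota$ are then Puiseux functions. Let $t_0\in\C\cup\{\infty\}$ be the limit of $t\circ\iota$. Let $\nu>0$ be such that
$$\theta:=\lim_{\re\zeta\to\infty}e^{-\nu\re\zeta}\,\rho\max\big(|t\circ\iota|,|t\circ\iota|^{-1}\big)^{1/N}$$
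is finite. Note that $\theta=\theta_\nu(Z\circ\iota)=\theta^*_\nu(W\circ\iota)$ for all $Z$ and $W$. There are three possibilities along the end.
\begin{itemize}
\item If $t_0=0$, then $Z$ has a finite limit and $|W|\sim\rho|t|^{-1/N}$.
\item If $t_0=\infty$, then $W$ has a finite limit and $|Z|\sim\rho|t|^{1/N}$.
\item Otherwise both have finite limits, and $\theta=0$.
\end{itemize}
In each case Proposition \ref{transfer} applies to the pull-backs of $U$ and $V$ by $\iota\times\iota$. We denote the types of these pull-backs by $\tau^z(U)$, $\tau^w(U)$, $\tau^z(V)$ and $\tau^w(V)$.

\begin{lem}\label{types}
For every contact and every end, these types are at most $\theta$. Moreover $\tau^z(U)=\tau^w(U)=\theta$ in each of the following cases:
\begin{enumerate}
\item $D$ is impenetrable;
\item $t_0=0$, and $o$ is joined to $\iota(T)$, for all large real $T$, by a path on which $|t|\le1$.
\end{enumerate}
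\end{lem}

\begin{proof}
If $t_0\notin\mathcal V\cup\{\infty\}$, then $\iota$ has a limit in $\mathcal D$ and all the types vanish. We may therefore assume that $|t_0|\ne1$. Choose $T_1$ so that $|t\circ\iota|-1$ does not vanish for $\re\zeta\ge T_1$. Join $o$ to $\iota(T_1)$ by a path made of finitely many pieces on which $|t|\le1$ and $|t|\ge1$ hold alternately. We argue by induction on the number of pieces. By symmetry, we suppose that $|t|\le1$ on the first one.

\smallskip
\emph{One piece.} We claim that
\begin{equation}\label{physical}
\tau^w(U)=\theta,\qquad\tau^z(V)=0.
\end{equation}
Prolong the path by $\iota([T_1,T_2])$, with $T_2$ large. By Lemma \ref{real}(2) and \eqref{sides}, $\tau^z(V)$ is the type of the continuation of $v_x(Z\circ\iota,\bar x)$, where $x=Z(\iota(T_2))$. Now $Z\circ\iota$ tends to a point of $D_j$, near which $v$ is analytic. So this function is bounded for $\re\zeta\ge T_2$, and $\tau^z(V)=0$.

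In the same way, $\tau^w(U)$ is the type of the continuation of $u_x(x,W\circ\iota)$, where now $x=\overline{W(\iota(T_2))}$. If $t_0\ne0$, then $\overline{W\circ\iota}$ tends to a point of $D^e$, and $\tau^w(U)=0=\theta$.

Suppose that $t_0=0$. Take $R$ with $\overline D\subset\{|y|<R\}$, and $T_2$ such that $|W\circ\iota|\ge2R$ for $\re\zeta\ge T_2$. Green's formula gives
$$u^s_x(x,w)=\frac i4\int_{|y|=R}\Big(u^s(y)\,\partial_{\mathbf n(y)}H_0^{(1)}(2r)-\dn u^s(y)\,H_0^{(1)}(2r)\Big)|dy|,$$
where $r^2=(x-y)(w-\bar y)$. This formula continues along $w=W(\iota(\zeta))$. On each half-strip with $\re\zeta\ge T_2$, we have $|r|\ge R$ and $\arg r$ is bounded. So $H_0^{(1)}(2r)$ and $H_1^{(1)}(2r)$ are $O(e^{2|r|})$ there. Hence $u^s_x(x,w)=O(e^{C\sqrt{|w|}})$, which has type $0$.

On the other hand, $W\circ\iota\sim ce^{\mu\zeta}$, with $c\ne0$ and $0<\mu\le\nu$. If $h\ge\pi/\mu$, the argument of $ce^{\mu\zeta}$ takes every value on each vertical section of $\Pi_{h,\infty}$. So $e^{i(x+W\circ\iota)}$ has type $|c|$ if $\mu=\nu$, and type $0$ if $\mu<\nu$. In both cases this type is $\theta$, which proves \eqref{physical}.

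By Proposition \ref{transfer}(1) and (2), all the types are at most $\theta$, and $\tau^z(U)=\theta$ in cases (S) and (R). In case (T) with $t_0=0$, Proposition \ref{transfer}(3) and \eqref{physical} give $\theta\le\tau^z(U)$. This proves the lemma for one piece, and in particular assertion (2).

\smallskip
\emph{Several pieces.} Let $o_1$ be the endpoint of the first piece. By Lemma \ref{real}(2), we have $\tau^w(U)=\tau^w(U_1)$, where $U_1$ comes from the contact at $o_1$ that contains $W$. Likewise $\tau^z(V)=\tau^z(V_1)$, where $V_1$ comes from the contact at $o_1$ that contains $Z$. By induction both numbers are at most $\theta$, and the first equals $\theta$ if $D$ is impenetrable. Proposition \ref{transfer}(1) and (2) complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Take a contact $(o,Z,W)$. Join $x_*$ to $x=Z(o)$ by a path in $\overline{D^e}\setminus F$. This shows that $u_x$ is a continuation of $u_{x_*}$ in $\mathcal X$. The map $Z\times W:\mathcal D^2\to\mathcal X$ is a universal covering. By Lemma \ref{global}, $u_{x_*}$ therefore continues along every path in $\mathcal X$, and all its branches are given by $U$.

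A branch of $u(z(\zeta),w)$ is thus of the form $U(\iota(\zeta),\sigma)$, where $\iota$ is an end with $Z\circ\iota=z$. By Lemma \ref{goursat}(2), its type is $\tau^z(U)$. Lemma \ref{types} gives \eqref{formula} and assertion (1).

For (2), let $D_j$ be the component containing the limit of $z(\zeta)$. Choose the contact with $x\in\partial D_j$. Join $x$ to $z(T)$, for a large $T$, by a path in $\overline{D_j}\setminus F$. Lifting this path, and then $z(\zeta)$, through $Z$, we obtain an end as in Lemma \ref{types}(2).

The statements in the variable $w$ follow by symmetry.
\end{proof}

\subsection{Uniqueness}
By Rellich's lemma \cite{CK}, two scatterers with the same far-field pattern have the same total field outside a large disc. We choose $x_*$ there, so that $u_{x_*}=\widetilde u_{x_*}$.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $z_0$ be a zero of $P$ of multiplicity $m$, and let $\widetilde m\ge0$ be its multiplicity in $\widetilde P$. Put $\nu=m/N$ and $z(\zeta)=z_0+\varepsilon e^{-\zeta}$, with $\varepsilon$ so small that $z(\Pi)$ avoids $F\cup\widetilde F$. Then $0<\theta_\nu(z)<\infty$.

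By Theorem \ref{growth}(2), some branch of $u(z(\cdot),w)$ has type $\theta_\nu(z)$. We may move $w$ slightly, and deform the path of continuation within $\mathcal X$, so that this path also lies in $\widetilde{\mathcal X}$. The branch is then a branch of $\widetilde u$ as well. Inequality \eqref{formula} for $\widetilde D$ gives
\begin{equation}\label{compare}
\lim_{z\to z_0}\rho^2\,\frac{|z-z_0|^{m/N}}{|P(z)|^{1/N}}\ \le\
\lim_{z\to z_0}\widetilde\rho^{\,2}\,\frac{|z-z_0|^{m/N}}{|\widetilde P(z)|^{1/\widetilde N}}.
\end{equation}
This is trivially true if the right side is infinite.

The left side is positive, so $\widetilde m/\widetilde N\ge m/N$. As $z_0$ runs through the zeros of $P$, the numbers $m/N$ add up to $1$, and the numbers $\widetilde m/\widetilde N$ add up to at most $1$. Hence they are equal at each zero, and $\widetilde P$ has no other zero. Therefore $|P|^{1/N}=|\widetilde P|^{1/\widetilde N}$.

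Now \eqref{compare} reads $\rho\le\widetilde\rho$. By symmetry $\rho=\widetilde\rho$, and so $D=\widetilde D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\gamma$ be a component of $\partial\widetilde D$. Let $X$ be the compact Riemann surface of the irreducible curve containing $\gamma$. Then $z$ and $w$ are nonconstant meromorphic functions on $X$. We put
$$t_1=p(z),\qquad t_2=\bar p(w).$$
Remove from $X$ the finitely many points where $(z,w)\notin\mathcal X$, or where $dz$ or $dw$ vanishes. Let $\Omega$ be the universal cover of what remains.

Take a general point $x\in\gamma$, and join it to $x_*$ through $\widetilde D^e\setminus F$. This shows that $\widetilde u_x$ is a branch of $u$. By Theorem \ref{growth}, the germ $\widetilde u_x(z(s),w(\sigma))$ extends to $\Omega^2$. It satisfies \eqref{system}, and it satisfies (S) or (R) on the diagonal.

Let $a\in X$ be a point at which at least one of $z,w$ is finite, and at which at least one of $t_1,t_2$ equals $0$ or $\infty$. Write a local parameter at $a$ as $\varepsilon e^{-\zeta}$, and lift this map of $\Pi$ to $\Omega$. Then $z$ and $w$ become Puiseux functions, and at least one of their exponents is negative.

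Let $\nu>0$ be the least number for which $\theta_\nu(z)$ and $\theta^*_\nu(w)$ are both finite. At least one of these two limits is then nonzero. Since $\Lambda(z)\sim|z|$ at infinity, the exponents of $z$ and $w$ are at most $\nu$. Proposition \ref{transfer}(1) and Theorem \ref{growth}(1) give $\theta_\nu(z)=\theta^*_\nu(w)$. In other words,
\begin{equation}\label{match}
\frac{\max(|t_1|,|t_1|^{-1})}{\max(|t_2|,|t_2|^{-1})}\longrightarrow1\quad\text{at }a.
\end{equation}

\begin{itemize}
\item Suppose that the curve is non-circular. At its points at infinity, $t_1/t_2$ is finite and nonzero. The same is true at its finite points, by \eqref{match}. So $t_1/t_2$ is constant. On $\gamma$ we have $t_2=\bar t_1$, so a nonconstant harmonic polynomial $\im(e^{i\alpha}p)$ vanishes on the Jordan curve $\gamma$. This contradicts the maximum principle.

\item Suppose that the curve is totally circular. At each of its points at infinity, exactly one of $t_1,t_2$ has a pole. By \eqref{match}, the other vanishes and $|t_1t_2|\to1$. So $t_1t_2$ has no pole on $X$, and it is a constant of modulus $1$. On $\gamma$ we have $t_1t_2=|p|^2$. Hence $\gamma\subset\partial D$.
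\end{itemize}

It follows that $\widetilde D$ is a union of components of $D$. Suppose that a component $D_j$ is missing. It lies in $\widetilde D^e$, and by the minimum modulus principle it contains a zero $z_0$ of $P$. The germs $\widetilde u_x$, for $x\ne z_0$ close to $z_0$, are branches of $u$, and they extend holomorphically to $(z_0,\bar z_0)$. They therefore have type $0$ along $z_0+\varepsilon e^{-\zeta}$, at every order. This contradicts Theorem \ref{growth}(1). Hence $\widetilde D=D$.
\end{proof}

\appendix

\section{The estimate for penetrable components}\label{app}

\begin{proof}[Proof of Proposition \ref{transfer}(3)]
Let $-\delta<0$ be the exponent of $Z$, and put $\tau_0=\max(\tau^z(U),\tau^z(V))$. Let $\partial=Z'(s)^{-1}\partial_s$ and $E=U-V$. By \eqref{system},
\begin{equation}\label{first}
\partial_\sigma\partial U=-W'U,\qquad\partial_\sigma\partial V=-qW'V .
\end{equation}
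The function $\partial E$ vanishes on the diagonal, where $U=V$. Differentiating it along the diagonal, we get
$$Z'(s)\,\partial^2E(s,s)=(1-q)\,W'(s)\,U(s,s).$$

Take $o=T_0\ge0$. Integrating \eqref{first} twice in $\sigma$ gives
\begin{align*}
\partial^2E(s,s)={}&\partial^2E(s,o)-\big(W(s)-W(o)\big)\,(\partial U-q\,\partial V)(s,o)\\
&+\int_o^s\big(W(s)-W(\sigma)\big)\,(U-q^2V)(s,\sigma)\,W'(\sigma)\,d\sigma .
\end{align*}
Since $q\ne1$, it follows that
\begin{equation}\label{diag}
U(s,s)=G(s)+\frac{Z'(s)}{(1-q)W'(s)}\int_o^s\big(W(s)-W(\sigma)\big)(U-q^2V)(s,\sigma)\,W'(\sigma)\,d\sigma .
\end{equation}
Here $G$ is a combination of the first two derivatives of $U(\cdot,o)$ and $V(\cdot,o)$. Its coefficients are $O(e^{C\re s})$ on half-strips. Hence $\tau_\nu(G)\le\tau_0$.

We also have
\begin{equation}\label{off}
U(s,\sigma)=U(\sigma,\sigma)+U(s,o)-U(\sigma,o)-\int_\sigma^s\!\!\int_o^\sigma UZ'W' .
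\end{equation}
The same formula holds for $V$, with a factor $q$ in front of the integral, and $V(\sigma,\sigma)=U(\sigma,\sigma)$.

Fix $h$, and let $b\in\Pi_{h,T}$ with $\re b\ge T_0$. For $\sigma\in[o,b]$, let $m(\sigma)$ be the maximum of $|U(s,\sigma)|$ and $|V(s,\sigma)|$ over $s\in[o,b]$. Let $M$ bound $|G|$, $|U(\cdot,o)|$ and $|V(\cdot,o)|$ on $[o,b]$.

The exponent of $W$ is positive, so \eqref{length} gives $\ell_W(o,s)\le C_h|W'(s)|$ for $s\in[o,b]$. Moreover $|Z'(s)|$ and $\ell_Z(o,b)$ are at most $C_he^{-\delta T_0}$. From \eqref{diag} and \eqref{off} we deduce
$$m(\sigma)\le3M+C_h'e^{-\delta T_0}\int_{[o,\sigma]}m\,|W'|\,|d\sigma'|,$$
with $C_h'$ independent of $T_0$. By Gronwall's lemma and \eqref{length},
$$|U(T_0,b)|\le3M\exp\big(C_h''e^{-\delta T_0}e^{\nu T}\big).$$
Therefore $\tau_{\nu,h}(U(T_0,\cdot))\le\tau_0+C_h''e^{-\delta T_0}$. By Lemma \ref{goursat}(2), the left side does not depend on $T_0$. Letting $T_0\to\infty$ and then $h\to\infty$, we obtain $\tau^w(U)\le\tau_0$.
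\end{proof}

\begin{thebibliography}{00}

\bibitem{AR} G.~Alessandrini and L.~Rondi. {\em Determining a sound-soft polyhedral scatterer by a single far-field measurement}. Proc. Amer. Math. Soc. 133 (2005), 1685--1691.

\bibitem{CY} J.~Cheng and M.~Yamamoto. {\em Uniqueness in an inverse scattering problem within non-trapping polygonal obstacles with at most two incoming waves}. Inverse Problems 19 (2003), 1361--1384.

\bibitem{CK} D.~Colton and R.~Kress. {\em Inverse Acoustic and Electromagnetic Scattering Theory}. 4th ed., Springer, 2019.

\bibitem{CS} D.~Colton and B.~D.~Sleeman. {\em Uniqueness theorems for the inverse problem of acoustic scattering}. IMA J. Appl. Math. 31 (1983), 253--259.

\bibitem{CDN} M.~Costabel, M.~Dauge and S.~Nicaise. {\em Corner Singularities and Analytic Regularity for Linear Elliptic Systems. Part I: Smooth Domains}. HAL preprint, 2010.

\bibitem{EH} J.~Elschner and G.~Hu. {\em Acoustic scattering from corners, edges and circular cones}. Arch. Ration. Mech. Anal. 228 (2018), 653--690.

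\bibitem{EY} J.~Elschner and M.~Yamamoto. {\em Uniqueness in determining polygonal sound-hard obstacles with a single incoming wave}. Inverse Problems 22 (2006), 355--364.

\bibitem{HNS} N.~Honda, G.~Nakamura and M.~Sini. {\em Analytic extension and reconstruction of obstacles from few measurements for elliptic second order operators}. Math. Ann. 355 (2013), 401--427.

\bibitem{HSV} G.~Hu, M.~Salo and E.~V.~Vesalainen. {\em Shape identification in inverse medium scattering problems with a single far-field pattern}. SIAM J. Math. Anal. 48 (2016), 152--165.

\bibitem{KKN} R.~Kangro, U.~Kangro and R.~Nicolaides. {\em Extendability of solutions of Helmholtz's equation to the interior of a two-dimensional scatterer}. Quart. Appl. Math. 58 (2000), 591--600.

\bibitem{KSS} A.~G.~Kyurkchan, B.~Yu.~Sternin and V.~E.~Shatalov. {\em Singularities of continuation of wave fields}. Physics-Uspekhi 39 (1996), no.~12.

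\bibitem{Lewy} H.~Lewy. {\em On the reflection laws of second order differential equations in two independent variables}. Bull. Amer. Math. Soc. 65 (1959), 37--58.

\bibitem{Liu} C.~Liu. {\em Inverse obstacle problem: local uniqueness for rougher obstacles and the identification of a ball}. Inverse Problems 13 (1997), 1063--1069.

\bibitem{Millar} R.~F.~Millar. {\em Singularities and the Rayleigh hypothesis for solutions to the Helmholtz equation}. IMA J. Appl. Math. 37 (1986), 155--171.

\bibitem{MN} C.~B.~Morrey and L.~Nirenberg. {\em On the analyticity of the solutions of linear elliptic systems of partial differential equations}. Comm. Pure Appl. Math. 10 (1957), 271--290.

\bibitem{Ransford} T.~Ransford. {\em Potential Theory in the Complex Plane}. Cambridge University Press, 1995.

\bibitem{Vekua} I.~N.~Vekua. {\em New Methods for Solving Elliptic Equations}. North-Holland, 1967.

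\bibitem{Non1} {\em Nonuniqueness in inverse scattering from a single plane wave: I. Schiffer's problem}. Preprint, arXiv:2612.38266.

\bibitem{Non2} {\em Nonuniqueness in inverse scattering from a single plane wave: II. Homogeneous media}. Preprint, arXiv:2612.38270.

\bibitem{Non3} {\em Nonuniqueness in planar inverse obstacle scattering for a single incident plane wave}. Preprint, arXiv:2612.35174.

\end{thebibliography}
\end{document}
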